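\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\def\oF{\overline F}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Fluid queues with heavy-tailed On--Off flows]
{Fluid queues with several heavy-tailed On--Off flows:\\ zero drift and Weibull tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact tail asymptotics for the stationary workload of a fluid queue fed by
independent heavy-tailed On--Off flows, in two situations left open by Zwart, Borst and Mandjes.
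For regularly varying On periods we cover {\it every} stable service rate, including those at
which a group of active flows makes the drift exactly zero. For Weibull-type On periods with
shape parameter below $1/2$ we identify the groups of flows that cause overflow, which need not
be minimal, and compute the constant.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

This paper concerns the stationary workload in a buffer that is drained at a constant rate and
fed by several independent On--Off flows with heavy-tailed On periods. A large workload is
usually created by a group of flows that stay On together and make the drift positive.
Zwart, Borst and Mandjes \cite{ZBM} turned this picture into exact asymptotics for regularly
varying On periods, provided the drift cannot be {\it exactly zero} on the way to overflow.
They left open the zero-drift case and the case of lighter subexponential On periods, such as
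Weibull ones. We solve the first problem, and the second for shape parameters below $1/2$.
Larger shape parameters and lognormal tails are not treated here.

Our starting point is the method that Foss, Korshunov and Palmowski \cite{FKP} used for maxima
over random time intervals. They compare a path with a tilted line and cut it into i.i.d.\
cycles at the crossing times. Each further cycle is unlikely, and this gives bounds that are
uniform in the time horizon. We use both ingredients flow by flow. The last crossings of tilted
lines show which flows are responsible for a late overflow, and reduce the problem to the
maximum of the other flows over an independent random time interval. Those flows then have zero
drift, so the theorems of \cite{FKP} do not apply. We control their maximum, at all horizons
at once, by a cycle decomposition (Lemmas \ref{l:cycles} and \ref{l:uniform}).

Let us describe the model. Flow $i\in\{1,\ldots,N\}$ sends fluid at rate $r_i>0$ during On
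periods and is silent during Off periods. The periods alternate, are positive and independent,
and are distributed as $A_i$ and $U_i$ respectively. We write $\oF_i(x)=\P\{A_i>x\}$ and assume
$m_i:=\E(A_i+U_i)<\infty$. The flows are independent and stationary, with mean rates
$\rho_i=r_i\E A_i/m_i$. Put $d_i=r_i-\rho_i$, so that $d_i\E A_i=\rho_i\E U_i$.
The centred input $X_i(t)$ starts from $0$ and has slope $d_i$ during On periods and $-\rho_i$
during Off periods. The service rate $c$ satisfies $\sum\rho_i<c<\sum r_i$.
Since the flows are reversible in time, the stationary workload is distributed as
\[
V:=\sup_{t\ge0}Y(t),\qquad Y(t):=\sum_{i=1}^NX_i(t)-at,\qquad a:=c-\sum_{i=1}^N\rho_i>0.
\]
For a set $S$ of flows, the probability that all of them are On throughout $[0,t]$ equals
\[
G_S(t):=\prod_{i\in S}G_i(t),\qquad G_i(t):=\frac1{m_i}\int_t^\infty\oF_i(y)dy.
\]
We write $d(S)=\sum_{i\in S}d_i$, and similarly for other parameters.
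While the flows in $S$ are On and the others behave typically, $Y$ has drift $D(S):=d(S)-a$.

\begin{definition}
A set $S$ is {\it overloading} if $D(S)>0$, and {\it neutral} if $D(S)=0$.
An overloading set is {\it minimal} if none of its proper subsets is overloading.
\end{definition}

Our first result is proved under the following condition.
\begin{itemize}
\item[(R)] There is a set $H$ with $D(H)\ge0$ such that, for $i\in H$, the tail $\oF_i$ is
regularly varying with index $-1-\mu_i$, where $\mu_i>0$. For $i\notin H$, all moments of $A_i$
are finite, and $A_i$ and $U_i$ are not both constant. Every $U_i$ has either finite variance
or a regularly varying tail with index less than $-1$.
\end{itemize}
If $H$ contains all the flows, then $D(H)>0$ holds automatically.
Let $\cN$ be the family of neutral subsets of $H$. Let $\cO$ be the family of minimal
overloading subsets of $H$ that contain no neutral set $S'$ with $\mu(S')\le1$.
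For $S\in\cO$ and $u\in[0,\infty)^S$ put $t_y(u):=(y+\sum_{i\in S}d_iu_i)/D(S)$.
By minimality $D(S)\le d_i$, so $t_y(u)-u_i\ge y/D(S)$. With $\delta_0$ the unit mass at zero,
define
\begin{equation}\label{kappa}
\kappa_S:=\int_{[0,\infty)^S}\prod_{i\in S}
\Bigl(t_1(u)^{-\mu_i}\delta_0(du_i)+\mu_i(t_1(u)-u_i)^{-1-\mu_i}du_i\Bigr).
\end{equation}
This integral is finite, see the Appendix.

For $S\in\cN$ we need the time $b_S(x)$ in which the other flows fluctuate by $x$. Put
\[
\varphi_j^+(x):=\frac1{m_j}\log\E e^{-d_j(A_j-\E A_j)/x},\qquad
\varphi_j^-(x):=\frac1{m_j}\log\E e^{-\rho_j(U_j-\E U_j)/x},
\]
\[
\frac1{b_S(x)}:=\sum_{j\notin S}(\varphi_j^+(x)+\varphi_j^-(x)),\quad
p_S(x):=b_S(x)\sum_{j\notin S}\varphi_j^+(x),\quad
\Lambda_S(x):=\sum_{j\in H\setminus S}\frac{\oF_j(x/d_j)}{m_j}.
\]
If $\Var A_j<\infty$, then $m_j\varphi_j^+(x)\sim d_j^2\Var A_j/(2x^2)$.
If $\oF_j$ has index $-\alpha\in(-2,-1)$, then
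$m_j\varphi_j^+(x)\sim|\Gamma(1-\alpha)|\oF_j(x/d_j)$.
If $\alpha=2$, then $\varphi_j^+$ is regularly varying with index $-2$
(see \cite[Sect.~8.1]{BGT}). The same applies to $\varphi_j^-$.
So $b_S$ is regularly varying with an index $\gamma_S\in(1,2]$. It is the minimum of $2$ and
the tail exponents of all On and Off periods of the flows outside $S$.

For $\gamma\in(1,2]$, let $Z'$ and $Z''$ be independent stable processes with no negative jumps
and $\E e^{-\lambda Z'(t)}=\E e^{-\lambda Z''(t)}=e^{t\lambda^\gamma}$. For $p\in[0,1]$ put
\[
Z_p:=p^{1/\gamma}Z'-(1-p)^{1/\gamma}Z'',\qquad M_p:=\sup_{t\le1}Z_p(t),\qquad
\cM(\gamma,p,\mu):=\E M_p^{\gamma\mu}.
\]

\begin{Theorem}\label{th:R}
Let condition {\rm(R)} hold. Then
\[
\P\{V>x\}\sim\sum_{S\in\cO}\kappa_SG_S(x)+\sum_{S\in\cN}Q_S(x)\quad\mbox{as }x\to\infty,
\]
where, with $\mu=\mu(S)$, $\gamma=\gamma_S$ and $b=b_S(x)$,
\[
Q_S(x):=\begin{cases}
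\cM(\gamma,p_S(x),\mu)\,G_S(b) & \mbox{if }\mu<1,\\[1mm]
\Gamma(1+\gamma)\,G_S(b)+\Lambda_S(x)\displaystyle\int_x^bG_S(t)dt & \mbox{if }\mu=1,\\[3mm]
\dfrac{\Gamma(1+\gamma\mu)}{\Gamma(1+\mu)}\,G_S(b) & \mbox{if }\mu>1.
\end{cases}
\]
\end{Theorem}

The first sum describes overflow in a time of order $x$. In the second sum a neutral set stays
On for much longer than $x$, while the other flows carry the workload up to the level $x$.

Exact asymptotics for one heavy-tailed flow go back to Boxma \cite{Boxma} and to Jelenkovi\'c
and Lazar \cite{JL}. Dumas and Simonian \cite{DS} gave bounds for several flows.
The first sum in Theorem \ref{th:R} is the answer of \cite{ZBM}, and for $\cN=\emptyset$
we claim only a short proof. We know of two earlier results with zero drift.
Zwart, Borst and D\c ebicki \cite{ZBD} considered a single On--Off flow plus a Gaussian
process, and found a term of the form ${\rm const}\cdot G(b(x))$.
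Blanchet and Murthy \cite{BM} found the order of magnitude of the delay tail in a half-loaded
two-server queue, where the same two mechanisms compete.

Now we turn to lighter tails.
\begin{itemize}
\item[(W)] For some $\beta\in(0,1/2)$ and all $i$, $\oF_i(x)=\psi_i(x)e^{-\lambda_ix^\beta}$,
where $\lambda_i>0$ and $\psi_i$ is regularly varying. Every $U_i$ has finite variance.
\end{itemize}
Let $I_*$ be the minimum of $I(S):=\lambda(S)D(S)^{-\beta}$ over all overloading sets, and let
$\cW$ be the family of minimisers. For $i\in S\in\cW$ put
$\omega_i:=\lambda_iD(S)/(\lambda(S)d_i)$. These numbers are less than $1$ by
Lemma \ref{l:var} below.

\begin{Theorem}\label{th:W}
Let condition {\rm(W)} hold. Then
\[
\P\{V>x\}\sim\sum_{S\in\cW}\widehat\kappa_S\,G_S(x/D(S))\quad\mbox{as }x\to\infty,
\]
where
\[
\widehat\kappa_S:=\prod_{i\in S}\frac1{1-\omega_i}\
\sum_{(j,B)}\frac{\lambda_j}{\lambda(S)}\prod_{i\in B}\frac{\omega_i}{1-\omega_i},
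\]
the last sum being over $j\in S$ and $B\subseteq S\setminus\{j\}$ such that
$d(B)<D(S)\le d(B)+d_j$.
\end{Theorem}

The exact results for such tails that we know of \cite{AMN,JL,JMZ} deal with a single dominant
flow. They also explain the threshold $1/2$: from there on, fluctuations of order $\sqrt x$
affect the answer. In the multi-server queue, Bazhba et al.\ \cite{BBRZ} showed on the
logarithmic scale that with Weibull tails the number of big jobs solves an optimisation problem.
The same happens in Theorem \ref{th:W}.

Section \ref{sec:ex} contains examples. Section \ref{sec:one} develops the tilted-line and
cycle estimates for one flow, and Section \ref{sec:zero} applies them to maxima with zero drift.
Theorems \ref{th:R} and \ref{th:W} are proved in Sections \ref{sec:R} and \ref{sec:W}.
Three auxiliary proofs are deferred to the Appendix.

\section{Discussion and examples}\label{sec:ex}

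We first compute $\cM$ in the one-sided cases. By self-similarity, the time $Z_p$ needs to pass
level $1$ is distributed as $M_p^{-\gamma}$. For $p=0$ this time has Laplace transform
$\exp(-\lambda^{1/\gamma})$, see \cite[Sect.~8.1]{Kyp}. Hence
\begin{equation}\label{M0}
\cM(\gamma,0,\mu)=\frac1{\Gamma(\mu)}\int_0^\infty\lambda^{\mu-1}e^{-\lambda^{1/\gamma}}d\lambda
=\frac{\Gamma(1+\gamma\mu)}{\Gamma(1+\mu)}\quad\mbox{for all }\mu>0.
\end{equation}
For $\gamma=2$ the law of $Z_p$ does not depend on $p$.
The maximum of $Z_1$ up to an independent standard exponential time has Laplace transform
$(1-\lambda)/(1-\lambda^\gamma)$. The Mellin transform of this function is
$\frac\pi\gamma(\cot\frac{\pi z}\gamma-\cot\frac{\pi(z+1)}\gamma)$, and analytic continuation to
$z=-\gamma\mu$ gives
\[
\cM(\gamma,1,\mu)=\frac{\Gamma(1+\gamma\mu)}{\Gamma(1+\mu)}\cdot
\frac{\sin(\pi\gamma\mu)\sin(\pi/\gamma)}{\gamma\sin(\pi\mu)\sin(\pi/\gamma-\pi\mu)},
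\qquad 0<\mu<1,
\]
understood by continuity at $\gamma\mu=1$.

\begin{Example}
Consider $N$ identical flows with $\oF$ of index $-\alpha<-1$ and $\Var U<\infty$.
Let $a=kd$ for an integer $k$ with $1\le k<N$, so the neutral sets are those of size $k$.
Write $b=b_S(x)$ and $\kappa=\kappa_S$. Theorem \ref{th:R} gives the following equivalents
for $\P\{V>x\}$.
\begin{itemize}
\item If $\alpha<1+1/k$, it is $\binom Nk\cM(\alpha,1,k(\alpha-1))\,G^k(b)$, where
$1/b\sim(N-k)|\Gamma(1-\alpha)|\oF(x/d)/m$.
\item If $\alpha=1+1/k$ and $k\ge2$, it is $\binom Nk\frac{N-k}m\oF(x/d)\int_x^bG^k(t)dt$.
For a Pareto tail this has order $x^{-\alpha}\log x$.
\item If $\alpha>1+1/k$ and $k\ge2$, it is $\binom N{k+1}\kappa\,G^{k+1}(x)$.
\item If $k=1$ and $\alpha>2$, the two mechanisms have the same index, and it is
\[
N(N-1)\frac{2\alpha-3}{\alpha-2}\,G^2\Bigl(\frac xd\Bigr)
+N\frac{\Gamma(2\alpha-1)}{\Gamma(\alpha)}\,
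G\Bigl(\frac{2mx^2}{(N-1)(d^2\Var A+\rho^2\Var U)}\Bigr).
\]
\end{itemize}
In the first case the decay exponent $\alpha k(\alpha-1)$ lies strictly between the exponents
$k(\alpha-1)$ and $(k+1)(\alpha-1)$ that hold for slightly smaller and slightly larger $c$.
\end{Example}

\begin{Example}
Without neutral sets, Off periods enter the answer only through their means.
With zero drift their tails may determine the exponent. Let $N=2$, $a=d_1$, $d_2<a$ and
$\mu_2\ge\mu_1$, and let $U_2$ have a regularly varying tail of index $-\gamma$, where
$1<\gamma<\min(2,1+\mu_2)$. Then $\P\{V>x\}\sim\cM(\gamma,0,\mu_1)G_1(b_{\{1\}}(x))$,
which has index $-\gamma\mu_1$.
\end{Example}

\begin{Example}
For identical flows under (W), the number $k$ of long On periods minimises
$k(kd-a)^{-\beta}$. For large $N$ it is close to $a/((1-\beta)d)$ rather than to $a/d$.
Let $N=2$, $a<d$ and $2d-a>2^{1/\beta}(d-a)$. One flow is enough to overload the queue,
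yet overflow typically involves both, and
\[
\P\{V>x\}\sim\frac{4d^2(2d-a)}{a^3}\,G^2\Bigl(\frac x{2d-a}\Bigr).
\]
\end{Example}

\section{Tilted lines and cycles for a single flow}\label{sec:one}

In this section we omit the index $i$ and assume (R) or (W).
Throughout the paper, $C$ denotes finite constants and $c_1$ positive ones.
They may depend on parameters fixed earlier, but not on $x$ or on the horizon $\tau$.

The end of an On period is a regeneration epoch. The subsequent increments are independent of
the past and form a copy of the process $X^\circ$ of a flow that starts with a full Off period.
An On period in progress at time $0$ is regarded as starting at $0$. Its length $\zeta$,
set to $0$ if the flow is Off, satisfies $\P\{\zeta>t\}=G(t)$.
The number $\nu(\tau)$ of On periods starting in $(0,\tau]$ satisfies
$\E\nu^2(\tau)\le C\tau^2$ for $\tau\ge1$, for both $X$ and $X^\circ$.
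Also $X(t)/t\to0$ a.s., and the same holds for $X^\circ$.

For $0<\theta<d$ define
\[
V(\theta):=\sup_{t\ge0}(X(t)-\theta t),\qquad L(\theta):=\sup\{t:X(t)\ge\theta t\}.
\]
Then
\begin{equation}\label{LV}
\{L(\theta)\ge t\}\subseteq\{V(\theta')\ge(\theta-\theta')t\}\quad\mbox{for }0<\theta'<\theta.
\end{equation}
The tails in (W), and those of the flows in $H$, belong to the class ${\mathcal S}^*$ of strong
subexponential distributions. For this class $G$ is subexponential and $\oF=o(G)$,
see \cite[Ch.~3]{FKZ}. Part (i) of the next lemma is known, cf.\ \cite{JL}.

\begin{Lemma}\label{l:tilt}
{\rm(i)} If $F\in{\mathcal S}^*$, then $\P\{V(\theta)>x\}\le(d/\theta+o(1))G(x/(d-\theta))$.
If all moments of $A$ are finite, then $\P\{V(\theta)>x\}=o(x^{-k})$ for every $k$.
Both bounds also hold for $X^\circ$.

{\rm(ii)} If $\oF$ is regularly varying with index $-1-\mu<-1$, then
$K(\theta):=\limsup_{t\to\infty}\P\{L(\theta)\ge t\}/G(t)$ is finite, and
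$\limsup_{\theta\uparrow d}K(\theta)\le1$.
\end{Lemma}

\begin{proof}
We have $V(\theta)\le(d-\theta)(\zeta+A)+W$ with independent $\zeta$, $A$ and $W$.
Here $A$ is the first full On period, and $W$ is the maximum of a random walk with steps
distributed as $(d-\theta)A-(\rho+\theta)U$, of mean $-\theta m$.
If $F\in{\mathcal S}^*$, Veraverbeke's theorem \cite[Ch.~5]{FKZ} gives
\[
\P\{W>x\}\sim\frac1{\theta m}\int_x^\infty\oF\Bigl(\frac y{d-\theta}\Bigr)dy
=\frac{d-\theta}\theta\,G\Bigl(\frac x{d-\theta}\Bigr).
\]
By subexponentiality the three tails add up. If all moments of $A$ are finite, so are those of
$\zeta$, and those of $W$ by \cite{KW}. This proves (i).
By \eqref{LV}, $K(\theta)\le(d/\theta')((d-\theta')/(\theta-\theta'))^\mu$.
Let $\theta\uparrow d$ and then $\theta'\uparrow d$.
\end{proof}

Given $z>0$, call an On period {\it long} if its length exceeds $z$.
Let $[s,s']$ be the first long period, with $s=\infty$ if there is none.
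Let $\ell(t)$ be the length of $[s,s']\cap[0,t]$. The next lemma is our version of the cycle
decomposition of \cite{FKP}. It is also a relative of Hoffmann-J\o rgensen's inequality
\cite{HJ}.

\begin{Lemma}\label{l:cycles}
Let $q$ be the larger of $\P\{\sup_{t\le\tau}X(t)>z\}$ and
$\P\{\sup_{t\le\tau}X^\circ(t)>z\}$. Then, for all $\tau,z>0$ and integers $k\ge1$,
\[
\P\{X(t)>d\ell(t)+2k(1+d)z\mbox{ for some }t\le\tau\}\le q^k+q\,\P\{s\le\tau\}.
\]
\end{Lemma}

\begin{proof}
The event implies one of two things. Either $X$ exceeds $k(1+d)z$ on $[0,s\wedge\tau]$, or
$s\le\tau$ and $X(s'+t)-X(s')>z$ for some $t\le\tau$. By regeneration at $s'$, the latter has
probability at most $q\,\P\{s\le\tau\}$.

For the former, put $t'_0=0$ and define recursively
\[
t_n:=\inf\{t>t'_{n-1}:X(t)-X(t'_{n-1})>z\},
\]
and let $t_n'$ be the end of the On period in which this crossing occurs.
The cycles $[t'_{n-1},t'_n]$ are independent and, for $n\ge2$, identically distributed.
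If $t_n<s$, the On period that ends the $n$th cycle is not long, so $X$ rises by at most
$(1+d)z$ above $X(t'_{n-1})$ during that cycle.
Hence $X$ can exceed $k(1+d)z$ on $[0,s\wedge\tau]$ only if $t_k<\tau$.
This requires $t_n-t'_{n-1}<\tau$ for all $n\le k$, which has probability at most $q^k$.
\end{proof}

Let $\Pi$ be the mean measure of the pairs (start, end) of On periods. By stationarity,
\[
\Pi(du\times(v,\infty))=G(v)\delta_0(du)+m^{-1}\oF(v-u)du,\qquad 0\le u\le v.
\]

\begin{Lemma}\label{l:first}
Let $\tau\ge1$ and $z,y>0$.

{\rm(i)} On the set $\{u\le\tau,\ v-u>z\}$, the law of $(s,s')$ is dominated by $\Pi$, and the
difference has mass at most $C\tau\oF(z)\P\{s\le\tau\}$. In particular,
$\P\{s\le\tau\}\le G(z)+\tau\oF(z)/m$.

{\rm(ii)} $\P\{s\le\tau,\ X(s)<-y\}\le C\tau\oF(z)\,\P\{\inf_{t\le\tau}X(t)<-y\}^{1/2}$.
\end{Lemma}

\begin{proof}
A full On period is long with probability $\oF(z)$, independently of what precedes it.
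The difference in (i) counts the long periods after the first one. After $s'$, on average at
most $C\tau$ periods start within time $\tau$, and (i) follows.
The probability in (ii) is at most $\oF(z)\E\{\nu(\tau);\inf_{t\le\tau}X(t)<-y\}$,
and the Cauchy--Schwarz inequality applies.
\end{proof}

The following maximal inequality is proved in the Appendix.

\begin{Lemma}\label{l:max}
Let $\varphi=\varphi^++\varphi^-$. For all sufficiently large $y$ and all $\tau\ge y$,
\[
\oF(y)+G(y)/y\le C\varphi(y),\qquad\P\Bigl\{\sup_{t\le\tau}|X(t)|>y\Bigr\}\le C\tau\varphi(y),
\]
and the second bound also holds for $X^\circ$.
\end{Lemma}

\section{Maxima with zero drift over a random time interval}\label{sec:zero}

In this section and the next, (R) holds and $Q(x)$ denotes the right-hand side in
Theorem \ref{th:R}. For $S\in\cN$ put
\[
X^S:=\sum_{j\notin S}X_j,\qquad\sigma_S:=\inf\{t:X^S(t)>x\}.
\]
Then $\E G_S(\sigma_S)$ is the probability that $X^S$ exceeds $x$ on the independent random
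interval $[0,\min_{i\in S}\zeta_i]$. When $S$ is fixed we write $\sigma$, $G$, $b$, $\Lambda$,
$\gamma$ and $\mu$ for $\sigma_S$, $G_S$, $b_S(x)$, $\Lambda_S(x)$, $\gamma_S$ and $\mu(S)$.
The function $G$ is regularly varying with index $-\mu$, and $t|G'(t)|\sim\mu G(t)$.
Further, $b/x\to\infty$ and $b=O(x^2)$, and $b\Lambda=O(1)$ by Lemma \ref{l:max}.

If $\mu=1$, then $tG(t)$ is slowly varying. Hence, for fixed $K\ge1$ and $\eps\in(0,1)$,
\begin{equation}\label{slow}
xG(x)+bG(b)+\int_x^{Kx}G(t)dt+\int_{\eps b}^bG(t)dt=o\Bigl(\int_x^bG(t)dt\Bigr).
\end{equation}
If $\mu<1$, then $\cM(\gamma,p,\mu)$ is positive and continuous in $p\in[0,1]$.
Indeed, $M_p$ is positive, continuous in $p$ and bounded by
$\sup_{t\le1}(|Z'(t)|+|Z''(t)|)$, which has finite moments of orders less than $\gamma$.
So $G(b)=O(Q(x))$ in all cases.

\begin{Lemma}\label{l:comp}
{\rm(i)} If $S\subseteq H$ is overloading, then $G_S(x)=O(Q(x))$, and $G_S(x)=o(Q(x))$ unless
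$S\in\cO$.

{\rm(ii)} If $S\in\cN$, then $x\Lambda G(x)=O(Q(x))$, and $x\Lambda G(x)=o(Q(x))$ if $\mu\le1$.
\end{Lemma}

\begin{proof}
Let $S\in\cN$. By Karamata's theorem, $x\Lambda G(x)$ has the same order as
$\sum_{j\in H\setminus S}G_{S\cup\{j\}}(x)$. It is $o(Q_S(x))$ for $\mu=1$ by \eqref{slow}.
The same holds for $\mu<1$, because then $xG(x)=o(bG(b))$ and $b\Lambda=O(1)$.
A minimal overloading set outside $\cO$ has the form $S\cup\{j\}$ with $S\in\cN$ and
$\mu(S)\le1$. So (i) holds for minimal sets. Any other overloading set has a minimal proper
subset, which proves (i) in general. The rest of (ii) follows from (i).
\end{proof}

\begin{Lemma}\label{l:uniform}
Let $S\in\cN$ and let $x$ be sufficiently large.

{\rm(i)} For every integer $k\ge1$, $\P\{\sigma<\tau\}\le C(\tau\Lambda+(\tau/b)^k)$ for all
$\tau\ge x$.

{\rm(ii)} For every $\eps'>0$ there are $K_0$, $\eps_0>0$ and $C$ such that
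\[
|\P\{\sigma<\tau\}-\tau\Lambda|\le\eps'\tau\Lambda+C(\tau/b)^2
\quad\mbox{for }K_0x\le\tau\le\eps_0b.
\]
\end{Lemma}

\begin{proof}
Fix $\eps\in(0,1)$. Apply Lemma \ref{l:cycles} to each flow $j\notin S$ with $z=\eta x$, where
$2k(1+d_j)\eta\le\eps/N$ for all $j$. By Lemma \ref{l:max}, for $\tau\ge x$ both $q$ and
$\P\{s_j\le\tau\}$ are at most $C\tau/b$. By Lemma \ref{l:first}(i),
$\P\{s_j\le\tau\}\le C\tau\Lambda$ for $j\in H$, and
$\P\{s_j\le\tau\}\le\tau x^{-3k}\le(\tau/b)^k$ for $j\notin H$.
If $\sigma<\tau$, then for some $j$ either $s_j\le\tau$ or the event of Lemma \ref{l:cycles}
occurs. This gives (i).

For the upper bound in (ii) take $k=2$. Outside an event of probability $C(\tau/b)^2$, none of
the events of Lemma \ref{l:cycles} occurs and at most one flow has $s_j\le\tau$, this flow
being in $H$. Then $\sigma<\tau$ forces $d_j(s_j'-s_j)>(1-\eps)x$. Therefore
\[
\P\{\sigma<\tau\}\le\sum_{j\in H\setminus S}
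\Bigl(G_j\Bigl(\frac{(1-\eps)x}{d_j}\Bigr)
+\frac\tau{m_j}\oF_j\Bigl(\frac{(1-\eps)x}{d_j}\Bigr)\Bigr)+C(\tau/b)^2.
\]
The terms with $G_j$ are $O(x\Lambda)$. Choose $\eps$ small and then $K_0$ large.

For the lower bound, let $j\in H\setminus S$ and use the threshold $z_j=(1+\eps)x/d_j$.
Let $E_j$ be the event that $s_j\le\tau-z_j$, $X_j(s_j)\ge-\eps x/2N$, and the other flows
outside $S$ stay above $-\eps x/2N$ on $[0,\tau]$. On $E_j$ we have $X^S(s_j+z_j)>x$, so
$\sigma<\tau$. By Lemmas \ref{l:first} and \ref{l:max},
\[
\P(E_j)\ge\frac{\tau\oF_j(z_j)}{m_j}\Bigl(1-\frac{Cx}\tau-C\sqrt{\tau/b}\Bigr),\qquad
\P(E_j\cap E_{j'})\le C(\tau/b)^2\quad(j\ne j').
\]
Apply the Bonferroni inequality, and choose $\eps$ small, then $K_0$ large and $\eps_0$ small.
\end{proof}

Horizons of order $b$ are covered by a scaling limit, which is proved in the Appendix.

\begin{Lemma}\label{l:limit}
If $x\to\infty$ along a sequence on which $p_S(x)\to p$, then $\sigma/b$ converges in
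distribution to $M_p^{-\gamma}$.
\end{Lemma}

We call a function of $K$ and $x$ {\it negligible} if its absolute value divided by $Q(x)$
tends to $0$ when we take first $\limsup_{x\to\infty}$ and then $K\to\infty$.
By Lemma \ref{l:comp}(i), $G_S(Kx)$ is negligible for every overloading $S\subseteq H$.

\begin{Proposition}\label{p:zero}
For $S\in\cN$, both $\E G(\sigma\vee Kx)$ and $\E\{G(\sigma);\sigma>Kx\}$ differ from $Q_S(x)$
by negligible amounts.
\end{Proposition}

\begin{proof}
We use Lemma \ref{l:uniform}(i) with a fixed $k\ge\mu+1$. The two expectations differ by
\[
G(Kx)\P\{\sigma\le Kx\}\le CK^{1-\mu}x\Lambda G(x)+o(G(b)),
\]
where $C$ does not depend on $K$. This is negligible by Lemma \ref{l:comp}(ii).
It remains to consider
\[
J:=\E G(\sigma\vee Kx)=\int_{Kx}^\infty\P\{\sigma<t\}|G'(t)|dt.
\]
We may assume that $x\to\infty$ along a sequence on which $p_S(x)\to p$ and $b\Lambda\to l$.
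Fix $\eps\in(0,1)$ and split the integral at $\eps b$, as $J=J_1+J_2$.
By Lemma \ref{l:limit} and the uniform convergence theorem for regularly varying functions,
\begin{equation}\label{J2}
J_2=\E G(\sigma\vee\eps b)=\bigl(\E\min(M_p^{\gamma\mu},\eps^{-\mu})+o(1)\bigr)G(b).
\end{equation}
By Lemma \ref{l:uniform}(i) and Karamata's theorem, for large $x$,
\begin{equation}\label{J1}
J_1\le C\Bigl(\Lambda\int_{Kx}^{\eps b}G(t)dt+\eps G(b)\Bigr),
\end{equation}
where $C$ depends on neither $K$ nor $\eps$.

If $\mu<1$, then $J_1\le C\eps^{1-\mu}G(b)$. Letting $\eps\downarrow0$ gives
$J\sim\cM(\gamma,p,\mu)G(b)\sim Q_S(x)$.

Let $\mu\ge1$. We claim that
\begin{equation}\label{J2b}
\lim_{\eps\downarrow0}\limsup_{x\to\infty}|J_2-\cM(\gamma,0,\mu)G(b)|/Q(x)=0.
\end{equation}
Suppose $l=0$. If $\gamma<2$, then $b\varphi_j^+(x)\to0$ for all $j\notin S$, because either
$\varphi_j^+$ has index less than $-\gamma$ or $\varphi_j^+=O(\Lambda)$. So $p=0$ or
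$\gamma=2$. In both cases $M_p$ is distributed as $M_0$, and \eqref{J2b} follows from
\eqref{J2} and \eqref{M0}.
Suppose $l>0$. Then $G(b)=O(\Lambda bG(b))$, which is $o(Q(x))$. For $\mu=1$ this follows from
\eqref{slow}, and for $\mu>1$ from $bG(b)=o(xG(x))$ and Lemma \ref{l:comp}(ii).
So \eqref{J2b} holds again.

If $\mu>1$, the first term in \eqref{J1} is at most $CK^{1-\mu}x\Lambda G(x)$. This is
negligible, and the result follows on letting $\eps\downarrow0$.

If $\mu=1$, fix $\eps'>0$, take $K_0\ge K$ and $\eps_0$ from Lemma \ref{l:uniform}(ii), and let
$\eps\le\eps_0$. The range $[Kx,K_0x]$ contributes $o(Q(x))$ to $J_1$, by
Lemmas \ref{l:uniform}(i) and \ref{l:comp}(ii). On the remaining range,
Lemma \ref{l:uniform}(ii) and \eqref{slow} give
\[
\Bigl|J_1-\Lambda\int_x^bG(t)dt\Bigr|
\le\eps'\Lambda\int_x^bG(t)dt+C(\eps')\eps G(b)+o(Q(x)).
\]
Combine this with \eqref{J2b}, and let $\eps\downarrow0$ and then $\eps'\downarrow0$.
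\end{proof}

\section{Proof of Theorem \ref{th:R} for regularly varying On periods}\label{sec:R}

Propositions \ref{p:Rlow} and \ref{p:Rup} give matching lower and upper bounds.
Let $T:=\inf\{t:Y(t)>x\}$, so that $\{V>x\}=\{T<\infty\}$. In both proofs we separate early
overflow, $T\le Kx$, from late overflow, $Kx<T<\infty$.

Let $S\in\cO$, $\Pi_S=\bigotimes_{i\in S}\Pi_i$ and $y>0$, and let
$\Omega\subset[0,\infty)^S$ be a bounded Borel set. The uniform convergence theorem and the
relation $x\oF_i(x)/m_i\sim\mu_iG_i(x)$ yield
\begin{equation}\label{fluid}
\Pi_S\{(u,v):u/x\in\Omega,\ v_i>xt_y(u/x)\mbox{ for all }i\in S\}
=(\kappa_S(y,\Omega)+o(1))G_S(x).
\end{equation}
Here $\kappa_S(y,\Omega)$ is the integral \eqref{kappa} over $\Omega$, with $t_y$ in place of
$t_1$. By scaling, it increases to $y^{-\mu(S)}\kappa_S$ as $\Omega\uparrow[0,\infty)^S$.

\begin{Proposition}\label{p:Rlow}
Under {\rm(R)}, $\P\{V>x\}\ge(1+o(1))Q(x)$.
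\end{Proposition}

\begin{proof}
Fix $\eps>0$ and $K\ge1$. Use the threshold $z=\eta x$, where $\eta<1/D(S)$ for all $S\in\cO$.
For $S\in\cO$ put $\Omega=\{u:t_{1+\eps}(u)\le K\}$, and let $E_S$ be the event that
\begin{itemize}
\item the vector $s=(s_i)_{i\in S}$ satisfies $s/x\in\Omega$;
\item $s_i'>t:=xt_{1+\eps}(s/x)$ and $X_i(s_i)\ge-\eps x/2N$ for all $i\in S$;
\item the flows outside $S$ stay above $-\eps x/2N$ on $[0,Kx]$.
\end{itemize}
On $E_S$ we have $Y(t)\ge D(S)t-\sum_{i\in S}d_is_i-\eps x/2>x$, so $T\le Kx$.
By the law of large numbers, both error terms in Lemma \ref{l:first} with $\tau=Kx$ are
$o(G_i(x))$, and the third requirement has probability tending to $1$. So \eqref{fluid} gives
$\P(E_S)\ge(\kappa_S(1+\eps,\Omega)+o(1))G_S(x)$.
For distinct $S,S'\in\cO$, $\P(E_S\cap E_{S'})=O(G_{S\cup S'}(x))=o(Q(x))$. Hence
\[
\P\{T\le Kx\}\ge\sum_{S\in\cO}\kappa_S(1+\eps,\Omega)G_S(x)+o(Q(x)).
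\]

For $S\in\cN$ let $E_S:=\{Kx<\sigma_S<\min_{i\in S}\zeta_i\}$. Since $Y=X^S$ up to time
$\min_{i\in S}\zeta_i$, on $E_S$ we have $T=\sigma_S\in(Kx,\infty)$. By independence,
$\P(E_S)=\E\{G_S(\sigma_S);\sigma_S>Kx\}$. The union of two distinct neutral sets is
overloading, so $\P(E_S\cap E_{S'})\le G_{S\cup S'}(Kx)$ is negligible.
By Proposition \ref{p:zero}, $\P\{Kx<T<\infty\}\ge\sum_{S\in\cN}Q_S(x)$ up to a negligible term.
Add the two bounds, and let $K\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{Proposition}\label{p:Rup}
Under {\rm(R)}, $\P\{V>x\}\le(1+o(1))Q(x)$.
\end{Proposition}

\begin{proof}
Fix $\eps\in(0,1)$ so small that $N\eps$ is less than every $d_i$ and every non-zero $|D(S)|$.
Note that $Q(x)\ge x^{-C}$ for large $x$.

{\it Early overflow.} Apply Lemma \ref{l:cycles} with $\tau=Kx$, $k=2$ and $z=\eta x$, where
$4(1+d_i)\eta\le\eps/N$ for all $i$. Call flow $i$ {\it bad} if the event of that lemma occurs,
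and {\it active} if it is bad or $s_i\le Kx$. Lemma \ref{l:tilt}(i), with a slope
$\theta\le\eta/2K$, shows that $q=O(G_i(x))$ for $i\in H$. So a flow $i\in H$ is active with
probability $O(G_i(x))$ and bad with probability $o(G_i(x))$. Similarly, a flow outside $H$ is
active with a probability that decays faster than any power of $x$.

Let $S$ be the set of active flows. Then $Y(t)\le D(S)t+\eps x$ for $t\le Kx$, so $T\le Kx$
implies that $S$ is overloading. By independence and Lemma \ref{l:comp}(i), outside an event of
probability $o(Q(x))$ we then have $S\in\cO$ and no flow is bad. In this case
\[
f(t):=\sum_{i\in S}d_i\ell_i(t)-at\ \ge\ (1-\eps)x\quad\mbox{at }t=T.
\]
Since $S$ is minimal, $f$ increases only on the intersection of the intervals $[s_i,s_i']$.
So this intersection is non-empty, and the maximum of $f$ equals
$D(S)\min_is_i'-\sum_id_is_i$. Thus $s_i'>xt_{1-\eps_1}(s/x)$ for all $i\in S$ and any
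$\eps_1\in(\eps,1)$. Lemma \ref{l:first}(i) and \eqref{fluid}, with $\eps_1\downarrow\eps$, give
\[
\P\{T\le Kx\}\le\sum_{S\in\cO}(1-\eps)^{-\mu(S)}\kappa_SG_S(x)+o(Q(x)).
\]

{\it Late overflow.} Let $Kx<T<\infty$, and now let $S:=\{i:X_i(T)>\eps T\}$. We have
\begin{equation}\label{late}
aT\le\sum_{i=1}^NX_i(T)\le\sum_{i\in S}X_i(T)+N\eps T\le(d(S)+N\eps)T,
\end{equation}
so $D(S)\ge0$ by the choice of $\eps$. Every $i\in S$ has $L_i(\eps)\ge Kx$.
By \eqref{LV} and Lemma \ref{l:tilt}(i), the case $S\not\subseteq H$ has probability $o(Q(x))$.
By Lemma \ref{l:tilt}(ii) and independence, an overloading $S\subseteq H$ occurs with
probability at most $C(\eps)G_S(Kx)$, which is negligible.

There remains the case $S\in\cN$. Here $d(S)=a$, so \eqref{late} forces
$X_i(T)\ge(d_i-N\eps)T$ for every $i\in S$. Moreover $Y\le X^S$, so $\sigma_S\le T$. Therefore
\[
L_i(d_i-N\eps)\ge\sigma_S\vee Kx\quad\mbox{for all }i\in S.
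\]
These last crossing times are independent of each other and of $\sigma_S$.
By Lemma \ref{l:tilt}(ii), for large $x$ this event has probability at most
$(1+\eps')\E G_S(\sigma_S\vee Kx)$, where $\eps'\to0$ as $\eps\to0$.
Apply Proposition \ref{p:zero}, add the bound for early overflow, and let $K\to\infty$ and then
$\eps\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th:W} for Weibull-type On periods}\label{sec:W}

Now (W) holds, and $Q(x)$ denotes the right-hand side in Theorem \ref{th:W}.
Put $h:=x^{1-\beta}$, so that $h/\sqrt x\to\infty$. We have
$G_i(t)\sim t^{1-\beta}\oF_i(t)/(\beta\lambda_im_i)$, whence
$Q(x)\ge x^{-C}e^{-I_*x^\beta}$ for large $x$.

\begin{Lemma}\label{l:var}
Let $y,t>0$ and $\ell\in[0,t]^N$ satisfy $\sum d_i\ell_i-at\ge y$. Then
$\sum\lambda_i\ell_i^\beta\ge I_*y^\beta$. Equality holds only if $t=y/D(S)$ and
$\ell=t{\bf1}_S$ for some $S\in\cW$. Moreover, $\omega_i<1$ for $i\in S\in\cW$.
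\end{Lemma}

\begin{proof}
By scaling, take $y=1$. Using level sets, write $\ell=\sum_k\tau_k{\bf1}_{S_k}$ with distinct,
possibly empty, sets $S_k$ and with $\tau_k>0$, $\sum\tau_k=t$. Then $\sum\tau_kD(S_k)\ge1$.
So $\ell$ dominates a convex combination of the vectors ${\bf1}_S/D(S)$, $S$ overloading.
The function $\sum\lambda_i\ell_i^\beta$ is strictly increasing and strictly concave, and it
equals $I(S)$ at these vectors. This gives the inequality, with equality only if
$\ell={\bf1}_S/D(S)$ for some $S\in\cW$. The constraints then force $t=1/D(S)$.

Let $i\in S\in\cW$. If $D(S)\le d_i$, then $\omega_i<1$, since either $\lambda_i<\lambda(S)$ or
$S=\{i\}$ and $D(S)<d_i$. Otherwise $S\setminus\{i\}$ is overloading, and
$I(S\setminus\{i\})\ge I(S)$ gives
$1-\lambda_i/\lambda(S)\ge(1-d_i/D(S))^\beta>1-d_i/D(S)$.
\end{proof}

Fix $S\in\cW$ and put $D=D(S)$, $t_0=x/D$, $\xi_i=\beta\lambda_iD^{1-\beta}$ and $\xi=\xi(S)$.
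Then $\xi_i=\omega_i\xi d_i/D$. We give the On period $[hu,t_0+hv]$ the {\it local coordinates}
$(u,v)$. Let $\Pi_i^x$ be the measure $\Pi_i/G_i(t_0)$ in these coordinates.
By (W), on bounded boxes it converges weakly to
\[
\widehat\Pi_i(du,dv):=\bigl(\delta_0(du)+\xi_ie^{\xi_iu}du\bigr)\,\xi_ie^{-\xi_iv}dv,
\qquad u\ge0,\ v\in\R.
\]
Write $\Pi_S^x$ and $\widehat\Pi_S$ for the products over $i\in S$.
Suppose that each flow $i\in S$ has one long period, with local coordinates $(u_i,v_i)$.
At a time $t=t_0+hw$ after all these periods have started,
\begin{equation}\label{local}
\sum_{i\in S}d_i\ell_i(t)-at=x+h\Bigl(Dw-\sum_{i\in S}d_i\bigl(u_i+(w-v_i)^+\bigr)\Bigr).
\end{equation}
Let $\Phi(u,v)$ be the maximum over $w\in\R$ of the expression in large brackets.
It is attained at one of the $v_j$.

\begin{Lemma}\label{l:Phi}
For all $y$, $\widehat\Pi_S\{\Phi>y\}=\widehat\Pi_S\{\Phi\ge y\}=\widehat\kappa_Se^{-\xi y/D}$.
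On the set $\{\Phi\ge-1\}$,
\[
\sum_{i\in S}\xi_i(v_i-u_i)\ge c_1\sum_{i\in S}(u_i+|v_i|)-C.
\]
\end{Lemma}

\begin{proof}
Ties among the $v_i$ have measure zero. The leftmost maximiser is $w=v_j$ exactly when
$B=\{i:v_i<v_j\}$ satisfies $d(B)<D\le d(B)+d_j$. Fix such a pair $(j,B)$ and put
$y_i=w-v_i$ for $i\in B$. Then $\Phi>y$ means $Dw>y+\sum_Sd_iu_i+\sum_Bd_iy_i$.
Integrating over $v_i>w$ for $i\notin B\cup\{j\}$, and then over $w$, leaves
\[
\frac{\xi_j}\xi\exp\Bigl(-\frac\xi D\Bigl(y+\sum_Sd_iu_i+\sum_Bd_iy_i\Bigr)\Bigr)
\prod_{i\in B}\xi_ie^{\xi_iy_i}dy_i\prod_{i\in S}\bigl(\delta_0(du_i)+\xi_ie^{\xi_iu_i}du_i\bigr).
\]
Each $y_i$ contributes the factor $\omega_i/(1-\omega_i)$, and each $u_i$ the factor
$1/(1-\omega_i)$. This proves the first claim.

Now let $\Phi\ge-1$, let $w$ be a maximiser, and put $z_i=u_i+(w-v_i)^+$ and
$\omega=\max\omega_i<1$. Then $0\le\sum d_iz_i\le Dw+1$, so
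\[
\sum\xi_i(v_i-u_i)=\xi w+\sum\xi_i(v_i-w)^+-\sum\xi_iz_i
\ge(1-\omega)\xi w+\sum\xi_i(v_i-w)^+-\xi/D.
\]
It remains to note that $u_i+|v_i|\le z_i+|w|+(v_i-w)^+\le C(w+2/D)+(v_i-w)^+$.
\end{proof}

\begin{Proposition}
Under {\rm(W)}, $\P\{V>x\}\ge(1+o(1))Q(x)$.
\end{Proposition}

\begin{proof}
Fix $\eps,R>0$ and $S\in\cW$, and use the threshold $z=t_0-2Rh$. Let $E_S$ be the event that
\begin{itemize}
\item the first long periods of the flows in $S$ have local coordinates with $u_i<R$,
$|v_i|<R$ and $\Phi(u,v)>\eps$;
\item for $i\in S$, $X_i(s_i)\ge-\eps h/4N$ and $X_i(s_i'+t)-X_i(s'_i)\ge-\eps h/4N$ for all
$t\le2Rh$;
\item the flows outside $S$ stay above $-\eps h/2N$ on $[0,2t_0]$.
\end{itemize}
By \eqref{local}, $E_S$ implies $V>x$ for large $x$. Take $\tau=Rh$ in Lemma \ref{l:first}.
Then $G_i(z)+\tau\oF_i(z)=O(G_i(t_0))$, so both error terms there are $o(G_i(t_0))$.
By regeneration and the law of large numbers, the requirement after $s_i'$ holds with conditional
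probability tending to $1$. By Lemma \ref{l:max}, the third requirement fails with probability
$O(x/h^2)=o(1)$. Thus
\[
\liminf_{x\to\infty}\P(E_S)/G_S(t_0)\ge
\widehat\Pi_S\{\Phi>\eps,\ u_i<R,\ |v_i|<R\mbox{ for all }i\}.
\]
If $S'\in\cW$ contains a flow $j\notin S$, then $E_S\cap E_{S'}$ also requires a long period of
flow $j$, so its probability is $o(G_S(t_0))$. Apply the Bonferroni inequality, let
$R\to\infty$ and $\eps\downarrow0$, and use Lemma \ref{l:Phi}.
\end{proof}

\begin{Proposition}
Under {\rm(W)}, $\P\{V>x\}\le(1+o(1))Q(x)$.
\end{Proposition}

\begin{proof}
Call an event {\it rare} if its probability is $O(\exp(-I_*x^\beta-x^{c_1}))$ for some $c_1>0$.
Rare events contribute $o(Q(x))$ and will be discarded. Fix $\eps\in(0,1)$.

{\it The horizon.} If $Kx<T<\infty$, then $X_i(T)\ge aT/N$ for some $i$. By \eqref{LV} and
Lemma \ref{l:tilt}(i), we can fix $K$ so large that this event is rare.
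Let $A_{i,0}=\zeta_i,A_{i,1},A_{i,2},\ldots$ be the On periods of flow $i$, and let $U_{i,k}$ be
the Off period after $A_{i,k}$. Put $n=\lceil2Kx/\min_im_i\rceil$.
Outside an event of probability $e^{-c_1x}$, all periods with $k>n$ start after time $Kx$.

{\it Short periods.} For $z>0$ put $\widehat A_{i,k}=A_{i,k}\I\{A_{i,k}\le z\}$ and
\[
\Delta(z):=\sum_{i=1}^N\Bigl(d_i\widehat A_{i,0}+d_i\widehat A_{i,1}
+\max_{1\le k\le n}\sum_{l=2}^k(d_i\widehat A_{i,l}-\rho_iU_{i,l-1})\Bigr).
\]
Let $\theta>0$ satisfy $\theta^2x\le1$ and $\theta d_iz^{1-\beta}\le\lambda_i/2$ for all $i$.
Then $\theta d_i\widehat A_{i,k}\le\lambda_iA_{i,k}^\beta/2$, so
$\E e^{\theta d_i\widehat A_{i,k}}\le C$. The steps of the inner sums have non-positive mean,
and $e^y\le1+y+y^2e^{y^+}/2$. So their exponential moments of order $\theta$ are at most
$1+C\theta^2$. The maximal inequality for supermartingales gives
$\P\{\Delta(z)>y\}\le Ce^{-\theta y/3N}$.

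We use this twice. First take $\theta=3N(2I_*+2)/h$ and $z=\eta x$, with $\eta$ fixed and small
enough for the conditions to hold, and put $\Delta:=\Delta(\eta x)$.
Next take $\theta=x^{-1/2}$ and $z=\sqrt x$. We have $\Delta=\Delta(\sqrt x)$ outside an event
of probability $\exp(-x^{\beta/3})$. Hence
\begin{equation}\label{Delta}
\P\{\Delta>y\}\le C\min\bigl(e^{-(2I_*+2)y/h},\ \exp(-x^{c_1})\bigr)\quad\mbox{for }y\ge\eps h.
\end{equation}

{\it Long periods.} Let $\mathcal B$ be the set of pairs $(i,k)$ with $k\le n$ and
$A_{i,k}>\eta x$, and let $\Xi:=\sum_{\mathcal B}\lambda_iA_{i,k}^\beta$.
For a large enough constant $n_0$, the event $|\mathcal B|>n_0$ is rare.
There are at most $x^C$ other values of $\mathcal B$. For a given value, $\Delta$ coincides
with the variable obtained by replacing the corresponding $\widehat A_{i,k}$ by zeros.
That variable never exceeds $\Delta$ and is independent of the replaced periods.
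Each $\lambda_iA_{i,k}^\beta$ has tail at most $C(1+w)^Ce^{-w}$, and so does a sum of at most
$n_0$ of them. Therefore, for all real $y$ and all $w\le2I_*x^\beta$,
\begin{equation}\label{joint}
\P\{|\mathcal B|\le n_0,\ \Xi\ge w,\ \Delta>y\}\le x^Ce^{-w}\P\{\Delta>y\}.
\end{equation}

Let $T\le Kx$, and let $\ell_i$ be the time that flow $i$ spends in periods longer than
$\eta x$ during $[0,T]$. Then
\begin{equation}\label{constraint}
\sum_id_i\ell_i-aT\ge x-\Delta.
\end{equation}
By subadditivity of $t^\beta$ and Lemma \ref{l:var},
\[
\Xi\ge\sum_i\lambda_i\ell_i^\beta\ge I_*((x-\Delta)^+)^\beta\ge I_*(x^\beta-\Delta/h).
\]
Split the event $\{T\le Kx,\ \Delta>\eps h\}$ according to
$\Delta/h\in(\eps+k,\eps+k+1]$. Apply \eqref{joint} and the geometric mean of the two bounds in
\eqref{Delta}. Up to rare events, the probability is at most
\[
x^C\exp(-I_*x^\beta-x^{c_1}/2)\sum_{k\ge0}e^{I_*(k+2)-(I_*+1)k},
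\]
so this event is rare. By \eqref{joint}, the event $\{\Xi>(I_*+\eps_1)x^\beta\}$ is also rare,
for every $\eps_1\in(0,I_*)$.

{\it Localisation.} We are left with $T\le Kx$, $\Delta\le\eps h$ and
$\Xi\le(I_*+\eps_1)x^\beta$. Given $\eps_2>0$, compactness and the equality case of
Lemma \ref{l:var} show the following for small $\eps_1$ and large $x$.
For some $S\in\cW$, the point $(T,\ell)$ is within $\eps_2x$ of $(t_0,t_0{\bf1}_S)$ in each
coordinate. In particular, $\sum_{i\in S}\lambda_i\ell_i^\beta/x^\beta$ is close to $I_*$.

A long period of a flow outside $S$, or a second long period of a flow in $S$, would make $\Xi$
exceed $\sum_{i\in S}\lambda_i\ell_i^\beta$ by at least $(2-2^\beta)(\eta x)^\beta\min\lambda_i$.
This is impossible if $\eps_1$ and $\eps_2$ are small. So each flow in $S$ has exactly one long
period and the other flows have none. This period starts before $T-\ell_i\le2\eps_2x$.
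Its length is at least $\ell_i$, and the bound on $\Xi$ keeps its ratio to $t_0$ close to $1$.
Thus its local coordinates satisfy $u_i,|v_i|\le\eps_3x^\beta$, where $\eps_3$ can be made
arbitrarily small. By \eqref{local} and \eqref{constraint}, $\Phi(u,v)\ge-\eps$.
Since the flows are independent,
\begin{equation}\label{last}
\P\{V>x\}\le\sum_{S\in\cW}G_S(t_0)\,
\Pi_S^x\{\Phi\ge-\eps,\ u_i,|v_i|\le\eps_3x^\beta\mbox{ for all }i\}+o(Q(x)).
\end{equation}

For $|y|\le3\eps_3x^\beta$ we have
$\lambda_i((t_0+hy)^\beta-t_0^\beta)=\xi_iy(1+O(\eps_3))$.
So the $\Pi_S^x$-measure of a unit cube that contains a point $(u,v)$ of the set in
\eqref{last} is at most
\[
C\exp\Bigl(-\sum\xi_i(v_i-u_i)+C\eps_3\sum(u_i+|v_i|)\Bigr).
\]
By Lemma \ref{l:Phi}, for small $\eps_3$ these bounds are summable over the cubes, uniformly in
$x$. Together with weak convergence on bounded boxes, this shows that the upper limit of the
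measure in \eqref{last} is at most $\widehat\Pi_S\{\Phi\ge-\eps\}=\widehat\kappa_Se^{\xi\eps/D}$.
Let $\eps\downarrow0$.
\end{proof}

\section*{Appendix}

\begin{proof}[Finiteness of $\kappa_S$ for $S\in\cO$]
Write $D=D(S)$. The point $u=0$ contributes a finite amount. Split the rest of the domain in
\eqref{kappa} according to an index $j$ for which $d_ju_j$ is largest. On this part,
$u_i\le Cu_j$ and $t_1(u)-u_i\ge c_1(1+u_j)$ for $i\ne j$, while
$t_1(u)-u_j\ge c_1(1+(d_j-D)u_j)$. Integrating over $u_i$, $i\ne j$, bounds its contribution by
\[
C\int_0^\infty(1+u)^{-\mu(S\setminus\{j\})}(1+(d_j-D)u)^{-1-\mu_j}du.
\]
This is finite if $d_j>D$. If $d_j=D$, then $S\setminus\{j\}$ is neutral, so
$\mu(S\setminus\{j\})>1$ by the definition of $\cO$, and the integral is finite again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:max}]
Let $g(v)=\min(v^2,|v|)$. Since $e^{-v}-1+v\ge g(v)/e$ for all real $v$, for large $y$
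\begin{equation}\label{g}
\E g(d(A-\E A)/y)+\E g(\rho(U-\E U)/y)\le C\varphi(y).
\end{equation}
Hence $\E\{A/y;A>y\}\le C\varphi(y)$, which gives the first bound.

Next, $\sup_{t\le\tau}X(t)\le d(\zeta+A)+\max_{n\le\nu}\Sigma_n$.
Here $A$ is the first full On period, and $\Sigma_n$ is the centred random walk with steps
distributed as $dA-\rho U$, built from the subsequent Off--On pairs.
The stopping time $\nu$ is the number of pairs needed for their total length to exceed $\tau$,
so $\E\nu\le C\tau$. The function $f(u)=\sqrt{1+u^2}-1$ satisfies
$f(u+v)\le f(u)+f'(u)v+2g(v)$. So $f(\Sigma_n/y)-2n\E g(\Sigma_1/y)$ is a supermartingale.
Optional stopping, \eqref{g} and the inequality $g(u+v)\le4g(u)+4g(v)$ yield
\[
f(1)\,\P\Bigl\{\max_{n\le\nu}\Sigma_n>y\Bigr\}\le2\,\E\nu\,\E g(\Sigma_1/y)\le C\tau\varphi(y).
\]
The tails of $\zeta$ and $A$ are covered by the first bound, as $\tau\ge y$.
Constant factors in $y$ do not matter, because $\varphi$ is regularly varying.
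To bound $-X$, exchange the roles of On and Off periods. The same argument applies to $X^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:limit}]
To each flow $j\notin S$ attach two centred random walks $W_j^+$ and $W_j^-$, with steps
$d_j(A_{j,k}-\E A_j)$ and $\rho_j(U_{j,k}-\E U_j)$, built from its full periods.
These walks are independent. Passing to a subsequence, we may assume that
$b\varphi_j^\pm(x)\to p_j^\pm$. Then $\sum p_j^+=p$ and $\sum p_j^-=1-p$, and $p_j^\pm=0$ unless
$\varphi_j^\pm$ has index $-\gamma$. For $\lambda>0$,
\[
\E\exp\bigl(-\lambda W_j^\pm(\lfloor bt/m_j\rfloor)/x\bigr)\to\exp(tp_j^\pm\lambda^\gamma).
\]
So $W_j^\pm(\lfloor bt/m_j\rfloor)/x$ converges in distribution to $(p_j^\pm)^{1/\gamma}Z_j^\pm(t)$,
where the $Z_j^\pm$ are independent copies of $Z'$. By Skorokhod's theorem for random walks
\cite{Sk}, the convergence holds in the $J_1$ topology. The process
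$Z:=\sum_j((p_j^+)^{1/\gamma}Z_j^+-(p_j^-)^{1/\gamma}Z_j^-)$ is distributed as $Z_p$.

Interpolate the walks linearly. Let $n_j^+(t)$ be the number of full On periods of flow $j$
completed by time $t$, plus the elapsed fraction of the current one.
Define $n_j^-(t)$ likewise for Off periods. Then $|n_j^+-n_j^-|\le1$ and
$n_j^\pm(t)/t\to1/m_j$ a.s. Since $d_j\E A_j=\rho_j\E U_j$,
\[
\sup_{t\ge0}\bigl|X_j(t)-W_j^+(n_j^+(t))+W_j^-(n_j^-(t))\bigr|<\infty\quad\mbox{a.s.}
\]
By Skorokhod's representation, we may assume that the scaled walks, the scaled time changes and
these errors divided by $x$ all converge almost surely.

Let $t_x\to t$. Then $W_j^\pm(n_j^\pm(bt_x))/x$ is a convex combination of two values of the
scaled walk, taken at times tending to $t$. So its limit points lie between the left and right
limits of the limiting process at $t$. Almost surely no two of the $Z_j^\pm$ have a common jump.
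Hence all limit points of $X^S(bt_x)/x$ lie between $Z(t-)$ and $Z(t)$.
Taking for $t_x$ first a point of maximum, and then any fixed continuity point of $Z$, we obtain
\[
\sup_{t\le u}X^S(bt)/x\to\sup_{t\le u}Z(t)\quad\mbox{a.s., for every }u>0.
\]
The limit is distributed as $u^{1/\gamma}M_p$. Therefore
$\P\{\sigma<ub\}\to\P\{M_p^{-\gamma}<u\}$ at all continuity points $u$ of the right-hand side.
\end{proof}

\end{document}
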